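\documentclass[reqno, 12pt, oneside]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[a4paper]{geometry}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\bX}{\bar{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Sharp chaos for degenerate MV-SDEs]{On Sharp Propagation of Chaos for McKean--Vlasov Stochastic Differential Equations with Degenerate Law-dependent Diffusion Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the law of $k$ particles in a mean-field system of size $N$ is within $O(k^2/N^2)$ of its McKean--Vlasov limit in relative entropy, with no ellipticity assumption. The coefficients are smooth and may depend non-linearly on the measure. The diffusion coefficient may degenerate or vanish, and a common noise is allowed. The initial values are independent and have a regular density. For an arbitrary initial law with finite moments, we obtain the rate $k/N$ in total variation whenever the limit is non-degenerate in the sense of Malliavin. Both rates are optimal. The proof uses first order expansions with Lions derivatives in place of the BBGKY hierarchy.
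\end{abstract}

\maketitle

\section{Introduction}
Let $W$ and $W^0$ be $m$-dimensional Brownian motions and let $\xi$ be an $\R^d$-valued random variable, all three independent. We study the McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{align} \label{eq:MV}
\bX_t=\xi+\int_0^t b(\bX_s,\mu_s)ds+\int_0^t\sigma(\bX_s,\mu_s)dW_s+\int_0^t\sigma^0(\bX_s,\mu_s)dW^0_s
\end{align}
on $[0,T]$, where $\mu_t$ is the law of $\bX_t$ given $W^0$. If $\sigma^0=0$, then $\mu_t$ is the ordinary law of $\bX_t$. Propagation of chaos says that $k$ particles of the associated $N$-particle system have law close to $\mu_t^{\otimes k}$. Synchronous coupling \cite{sznitman} bounds the squared Wasserstein distance by $O(k/N)$. The global entropy method gives $O(k/N)$ for the relative entropy, see \cite{jw2016, jw2018}, which include systems without noise. It has been extended to certain models with interacting diffusion coefficient \cite{carrillo, jiangmo} or with common noise \cite{nikolaev}.

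Lacker \cite{lacker} discovered that the true size of the relative entropy is $k^2/N^2$. His argument, based on the BBGKY hierarchy, has since given bounds uniform in time \cite{leflem} and higher order corrections \cite{hess}. It has also been carried over to singular kernels \cite{wang} and to drifts that are non-linear in the measure \cite{arnese}. In all these works the noise is additive and acts in every direction in which the interaction acts. Interaction in the diffusion coefficient is named as a limitation in \cite{lacker}, and the need for non-zero noise is stressed in \cite{arnese}. The closest result for a law-dependent diffusion coefficient is due to Grass, Guillin and Poquet \cite{ggp}. They treat convolution interactions on the torus, assuming uniform ellipticity and that the oscillation of the interacting part of the diffusion matrix is smaller than the ellipticity constant. For $k=1$ and uniformly elliptic $\sigma$, the rate $1/N$ in total variation follows from \cite{frikha}. For general degenerate systems, the rate $1/N$ is known against smooth test functions, see \cite{bencheikh, cst, duerinckx}.

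This leaves open whether the rate $k^2/N^2$ needs the noise at all. We show that it does not. For smooth coefficients and a regular initial density, it holds for all $1\le k\le N$, with no ellipticity, smallness or pairwise structure (Theorem \ref{thm:entropy}). For example, it holds for
\begin{align*}
dY_t&=U_t\,dt,
\\
dU_t&=\int \kappa_1(Y_t-y)\,\mu_t(dy,dv)\,dt+\int \kappa_2(Y_t-y,U_t-v)\,\mu_t(dy,dv)\,dW_t,
\end{align*}
where $\kappa_1,\kappa_2$ have bounded derivatives of all positive orders and $\kappa_2$ may vanish anywhere. The case $\kappa_2=0$ is the Vlasov equation. As far as we know, the sharp rate has not appeared in the literature even in that case. If the initial law is singular, we obtain the sharp rate in total variation under a condition on the limit equation alone (Theorem \ref{thm:tv}). The results do not contain those quoted above, several of which allow rough coefficients, dependent initial values or an infinite horizon.

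The method comes from numerical analysis. Kumar and Neelima \cite{kn} prove that their Milstein-type scheme has order $1$, although its increments have order $1/2$. They expand the coefficients once in the sense of Lions along the particle system, with a quadratic remainder that is uniform in $N$, and then control the linear term by conditioning (Lemmas 6 and 10 there). We use this argument twice, with $k/N$ in the role of the time step. Applied to the coefficients, it shows that the coupling error of $k$ particles, which has size $\sqrt{k/N}$, has conditional mean of size $k/N$. Applied to the law of these particles, it gives the sharp rate.

Three further ideas are borrowed. Localised integration by parts along a segment joining two random vectors is used in \cite{bally}. Estimates for derivatives of particle systems, in the spirit of the unconditional bounds in Lemmas \ref{lem:off} and \ref{lem:diag}, appear in \cite{amorino, zhao}. The representation of a log-likelihood as a divergence plus quadratic terms goes back to Ramer \cite{ramer}.

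\subsection{Notations}
We write $|\cdot|$ for Hilbert space norms, including the Hilbert--Schmidt norm of tensors, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, where $2\le p<\infty$. The probability measures on $\R^d$ with finite second moment form the space $\mathcal{P}_2(\R^d)$, and $\mathcal{W}_1$ is the Wasserstein distance of order one. For $y\in(\R^d)^N$, put $\mu_y:=N^{-1}\sum_j\delta_{y^j}$. For a tuple $\alpha$ with entries in $\{1,\ldots,N\}$, let
\[
n_i(\alpha):=\text{the number of distinct entries of $\alpha$ other than $i$}.
\]
If probability measures $\PP,\QQ$ have densities $\rho_1,\rho_0$ with respect to $\lambda$, their relative entropy and Hellinger distance are given by
\[
H(\PP|\QQ):=\int\rho_1\log\frac{\rho_1}{\rho_0}\,d\lambda,\qquad d_H(\PP,\QQ)^2:=\int(\sqrt{\rho_1}-\sqrt{\rho_0})^2d\lambda .
\]
The total variation distance $d_{TV}:=\frac12\int|\rho_1-\rho_0|d\lambda$ is at most $d_H$.

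Constants $K$ may depend on the data, on $T$, on exponents and on orders of derivatives. They never depend on $N$, $k$ or the labels of particles. For a random variable $Y$, we write $Y=O(a)$ if $\|Y\|_p\le K_p\,a$ for every $p$.

\subsection{Smooth functions of measures}
We denote the Lions derivative by $\partial_\mu$, see \cite[Vol.~I, Chapter 5]{cd}. Each application of $\partial_\mu$ creates a new space variable. Let $\mathcal{C}_q$ be the class of functions $g$ on $(\R^d)^q\times\mathcal{P}_2(\R^d)$, with values in a Euclidean space, whose iterated derivatives of all positive orders, in the measure and in all space variables, exist and are bounded and jointly continuous. The function $g$ itself may be unbounded. For instance, $h(x,\int\kappa(x,y)\mu(dy))$ belongs to $\mathcal{C}_1$ if $h$ and $\kappa$ have bounded derivatives of all positive orders. Every $g\in\mathcal{C}_q$ satisfies
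\begin{align}
|g(x,\mu)-g(x',\mu')|&\le K\big(|x-x'|+\mathcal{W}_1(\mu,\mu')\big), \label{eq:lip}
\\
\partial_{y^j}\big[g(x,\mu_y)\big]&=N^{-1}\partial_\mu g(x,\mu_y,y^j). \label{eq:proj}
\end{align}

\section{Assumptions and Main results}
The first two assumptions are in force throughout.
\begin{assumption}\label{as:mom}
All moments of $\xi$ are finite.
\end{assumption}
\begin{assumption}\label{as:coef}
The coefficients $b$, $\sigma$ and $\sigma^0$ belong to $\mathcal{C}_1$.
\end{assumption}
Equation \eqref{eq:MV} then has a unique solution, and its moments are bounded on $[0,T]$, see \cite[Vol.~II, Section 2.1]{cd}. We use one of the next two assumptions at a time.
\begin{assumption}\label{as:dens}
The law of $\xi$ has a density $e^{-V}$, where $V\in C^\infty(\R^d)$ has bounded derivatives of every order $r\ge2$.
\end{assumption}
\begin{assumption}\label{as:mall}
At a given time $t\in(0,T]$, the Malliavin matrix $\gamma_t$ of $\bX_t$ with respect to $W$ satisfies $E(\det\gamma_t)^{-p}<\infty$ for every $p$.
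\end{assumption}
Under Assumption \ref{as:dens}, all constants are uniform in $t\in[0,T]$. Under Assumption \ref{as:mall}, they may depend on the given $t$.

\subsection{Interacting Particle System}
Let $(\xi^i,W^i)$, $1\le i\le N$, be independent copies of $(\xi,W)$, independent of $W^0$. Put $f:=(b,\sigma,\sigma^0)$ and $Z^i_t:=(t,W^i_t,W^0_t)$. The interacting particles and their non-interacting counterparts are
\begin{align}\label{eq:particles}
X^i_t=\xi^i+\int_0^tf(X^i_s,\mu^N_s)\,dZ^i_s,\qquad \bX^i_t=\xi^i+\int_0^tf(\bX^i_s,\mu_s)\,dZ^i_s,
\end{align}
where $\mu^N_t$ is the empirical measure of $X_t:=(X^1_t,\ldots,X^N_t)$. Given $W^0$, the $\bX^i_t$ are independent with law $\mu_t$. Their empirical measure is denoted by $\bar\mu^N_t$. Define
\[
\PP^{k,N}_t:=\mathrm{Law}(W^0,X^1_t,\ldots,X^k_t),\qquad \QQ^k_t:=\mathrm{Law}(W^0,\bX^1_t,\ldots,\bX^k_t).
\]
By the chain rule for entropy,
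\[
H(\PP^{k,N}_t|\QQ^k_t)=E\,H\big(\mathrm{Law}(X^1_t,\ldots,X^k_t\,|\,W^0)\,\big|\,\mu_t^{\otimes k}\big).
\]
When $\sigma^0=0$, this is the usual relative entropy of the $k$-particle marginal.

\subsection{Sharp Propagation of Chaos}
The main results rest on two propositions, which are proved in Section \ref{sec:rate}.
\begin{prop}\label{prop:local}
Suppose that Assumptions \ref{as:mom} and \ref{as:coef} hold, together with Assumption \ref{as:dens} or \ref{as:mall}. For all $1\le k\le N$, there is a probability measure $\lambda$ with respect to which $\PP^{k,N}_t$ and $\QQ^k_t$ have densities $\rho_1\le 3$ and $\rho_0\le3$ satisfying
\[
\|\rho_1-1\|_{L^4(\lambda)}+\|\rho_0-1\|_{L^4(\lambda)}\le K\frac kN .
\]
\end{prop}
\begin{prop}\label{prop:global}
Suppose that Assumptions \ref{as:mom} to \ref{as:dens} hold. For all $1\le k\le N$ and $t\in[0,T]$, we have $\PP^{k,N}_t\ll\QQ^k_t$ and
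\[
\int\Big(\log_+\frac{d\PP^{k,N}_t}{d\QQ^k_t}\Big)^2d\PP^{k,N}_t\le K .
\]
\end{prop}
Together they give our main theorem.
\begin{thm}\label{thm:entropy}
Suppose that Assumptions \ref{as:mom} to \ref{as:dens} hold. Then
\[
\sup_{t\in[0,T]}H(\PP^{k,N}_t|\QQ^k_t)\le K\frac{k^2}{N^2}
\]
for all $1\le k\le N$, where $K$ is independent of $k$ and $N$.
\end{thm}
\begin{proof}
Let $\Gamma:=\{\rho_0<1/2\}$. Proposition \ref{prop:local} gives $\PP^{k,N}_t(\Gamma)\le3\lambda(\Gamma)\le K(k/N)^4$. The entropy is the $\lambda$-integral of $\rho_1\log(\rho_1/\rho_0)-\rho_1+\rho_0$. Outside $\Gamma$, this function is at most $(\rho_1-\rho_0)^2/\rho_0\le2(\rho_1-\rho_0)^2$, which contributes at most $Kk^2/N^2$. On $\Gamma$, it is at most $\rho_1\log_+(\rho_1/\rho_0)+1$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:global}, this contributes at most $K\PP^{k,N}_t(\Gamma)^{1/2}+\lambda(\Gamma)\le Kk^2/N^2$.
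\end{proof}
Since $|\sqrt\rho-1|\le|\rho-1|$, Proposition \ref{prop:local} alone gives the second theorem.
\begin{thm}\label{thm:tv}
Suppose that Assumptions \ref{as:mom}, \ref{as:coef} and \ref{as:mall} hold. Then
\[
d_{TV}(\PP^{k,N}_t,\QQ^k_t)\le d_H(\PP^{k,N}_t,\QQ^k_t)\le K\frac kN
\]
for all $1\le k\le N$, where $K$ is independent of $k$ and $N$.
\end{thm}
It applies to elliptic and to kinetic equations, whatever the strength of the interaction.
\begin{prop}\label{prop:mall}
Under Assumptions \ref{as:mom} and \ref{as:coef}, Assumption \ref{as:mall} holds at every $t\in(0,T]$ in each of the following cases, where $c>0$.
\begin{enumerate}
\item[(i)] $\sigma\sigma^*\ge cI$.
\item[(ii)] $x=(y,v)\in\R^n\times\R^n$, the first $n$ components of $b$ equal $v$, the first $n$ rows of $\sigma$ and $\sigma^0$ vanish, and the remaining rows of $\sigma$ form a matrix $\hat\sigma$ with $\hat\sigma\hat\sigma^*\ge cI$.
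\end{enumerate}
\end{prop}

The first two remarks below concern the scope of the theorems. The third collects consequences of Assumption \ref{as:coef}.
\begin{rem}
Both rates are optimal. Take $d=m=1$, $b(x,\mu)=\int y\,\mu(dy)$, $\sigma$ constant (possibly zero), $\sigma^0=0$ and $\xi$ standard Gaussian. This is a variant of the example in \cite{lacker}. Put $v=1+\sigma^2t$ and $v'=e^{2t}+\sigma^2(e^{2t}-1)/2$, so that $v'>v$ for $t>0$. Then $\mu_t=\mathcal{N}(0,v)$, while $k$ particles are centred Gaussian with covariance $vI+(v'-v)\mathbf{1}\mathbf{1}^*/N$. With $a=(v'/v-1)k/N$, the entropy equals $(a-\log(1+a))/2$, and the total variation distance is of order $a$.

Assumption \ref{as:dens} cannot simply be dropped from Theorem \ref{thm:entropy}. In the same example with $\sigma=0$ and $\xi$ uniform on $\{-1,1\}$, the law of $X^1_t$ is singular to $\mu_t$ when $N$ is odd and $0<t<\log3$. Nor does the theorem extend to path space: for $\sigma=0$ and Gaussian $\xi$, the path $\bX^1$ is constant and $X^1$ almost surely is not.
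\end{rem}
\begin{rem}
Assumption \ref{as:dens} holds for non-degenerate Gaussian laws and for their convolutions with compactly supported laws. Theorem \ref{thm:entropy} also covers the torus $\R^d/\mathbb{Z}^d$ with any smooth positive initial density $\rho$. Indeed, one lifts $\rho$ to $\rho(x)e^{-|x|^2}/\sum_{z\in\mathbb{Z}^d}e^{-|x+z|^2}$, and projection does not increase relative entropy.
\end{rem}
\begin{rem}\label{rem:der}
For $g\in\mathcal{C}_1$, put $g^i(y):=g(y^i,\mu_y)$. Write $\partial_j$ for $\partial_{y^j}$ and $\partial_\beta$ for the iterated derivative along a non-empty tuple $\beta$. By \eqref{eq:proj}, each label other than $i$ brings a factor $1/N$ when it first occurs. Hence
\begin{align}\label{eq:der}
|\partial_\beta g^i|\le KN^{-n_i(\beta)},\qquad |\partial_i^rg^i(y)-\partial_x^rg(y^i,\mu_y)|\le KN^{-1}.
\end{align}
Taylor's formula then gives the expansion of \cite[Lemma 6]{kn},
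\begin{align}\label{eq:taylor}
\Big|g^i(y+h)-g^i(y)-\partial_xg(y^i,\mu_y)h^i&-\frac1N\sum_{j=1}^N\partial_\mu g(y^i,\mu_y,y^j)h^j\Big| \notag
\\
&\le K|h^i|^2+\frac KN\sum_{j=1}^N|h^j|^2 .
\end{align}
\end{rem}

\section{Moment Bounds}
In this section we estimate the coupling error $D^i_t:=X^i_t-\bX^i_t$, its derivatives and their conditional means. For $S\subset\{1,\ldots,N\}$, let $\G_S$ be generated by $W^0$ and $(\xi^j,W^j)_{j\in S}$. We treat two settings together.
\begin{enumerate}
\item[(I)] Under Assumption \ref{as:dens}, $\HH:=\R^d$ and $\nabla_j$ is the weak derivative in $\xi^j$.
\item[(II)] Under Assumption \ref{as:mall}, $\HH:=L^2([0,T];\R^m)$ and $\nabla_j$ is the Malliavin derivative in $W^j$.
\end{enumerate}
Here $1\le j\le N$, and all other inputs, including $W^0$, are frozen. For a tuple $\alpha$, let $\nabla_\alpha$ be the iterated derivative. Let $\DD$ be the class of Hilbert space valued random variables whose derivatives of all orders $r\ge0$ lie in every $L^p$. For $j\in S$, the operator $\nabla_j$ commutes with $E[\,\cdot\,|\G_S]$.

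By the standard theory (\cite[Section 4.6]{kunita}, \cite[Section 2.2]{nualart}), $X^i_t$ and $\bX^i_t$ belong to $\DD$, and for fixed $N$ their norms are bounded on $[0,T]$. This justifies each use of Gronwall's inequality below. The norms of $\bX^i_t$ do not depend on $N$, and $\nabla_j\bX^i_t=0$ for $j\ne i$.

For an adapted process $Y$, put $I^i_t(Y):=\int_0^tY_s\,dZ^i_s$. For $\alpha=(j_1,\ldots,j_r)$,
\begin{align}\label{eq:rule}
\nabla_\alpha I^i_t(Y)=I^i_t(\nabla_\alpha Y)+\sum_{a:\,j_a=i}\mathcal{T}^a_t(\nabla_{\alpha\setminus a}Y),
\end{align}
where $\alpha\setminus a$ is $\alpha$ without its $a$-th entry. In setting (I), $\mathcal{T}^a_t=0$. In setting (II), $\mathcal{T}^a_t(Y)$ is the tensor whose $a$-th time variable is $s$ and whose value is $\mathbf{1}_{s\le t}$ times the block of $Y_s$ multiplying $dW^i_s$. In particular, $|\mathcal{T}^a_t(Y)|^2\le\int_0^t|Y_s|^2ds$.

Conditional means are measured by
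\[
[Y]_{i,p}:=\max_{S\ni i}\frac{N}{\sqrt{|S|}}\,\big\|E[Y|\G_S]\big\|_p .
\]
The choice $S=\{1,\ldots,N\}$ and Jensen's inequality give $\sqrt N\|Y\|_p\le[Y]_{i,p}\le N\|Y\|_p$. If $\bar Y$ is $\G_{\{i\}}$-measurable, then H\"older's inequality yields
\begin{align}\label{eq:algebra}
[YY']_{i,p}\le[Y]_{i,2p}[Y']_{i,2p},\qquad[\bar YY]_{i,p}\le\|\bar Y\|_{2p}[Y]_{i,2p},
\end{align}
and also $[\bar YY]_{i,p}\le\|\bar Y\|_\infty[Y]_{i,p}$. The Burkholder--Davis--Gundy inequality in Hilbert spaces and Minkowski's inequality give
\begin{align}\label{eq:bdg}
\|I^i_t(Y)\|_p^2+\|\mathcal{T}^a_t(Y)\|_p^2\le K\int_0^t\|Y_s\|_p^2\,ds .
\end{align}
For $i\in S$, both $I^i_t$ and $\mathcal{T}^a_t$ commute with $E[\,\cdot\,|\G_S]$, which integrates out inputs independent of $Z^i$. Therefore \eqref{eq:bdg} also holds with $[\,\cdot\,]_{i,p}$ in place of $\|\cdot\|_p$.

\begin{lem}\label{lem:iid}
Let $g\in\mathcal{C}_q$, let $i_1,\ldots,i_q\in S$, and put $\chi:=(\bX^{i_1}_t,\ldots,\bX^{i_q}_t)$. Then $R:=g(\chi,\bar\mu^N_t)-g(\chi,\mu_t)$ satisfies
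\[
\big\|E[R|\G_S]\big\|_p\le K\sqrt{|S|}/N .
\]
In particular, $R=O(N^{-1/2})$.
\end{lem}
\begin{proof}
Fix $x$ and $\nu\in\mathcal{P}_2(\R^d)$. Put $e_n:=Eg(x,\nu^n)$, where $\nu^n$ is the empirical measure of independent samples $y_1,\ldots,y_n$ from $\nu$. Regard $\nu^n$ as the empirical measure of the $2n$ points $y_1,y_1,\ldots,y_n,y_n$, and replace the second copies, one at a time, by new samples $y_j'$. Let $h(y,y')$ be the value of $g$ as a function of the $j$-th pair, the other points being fixed. By \eqref{eq:proj}, $|\partial_y\partial_{y'}h|\le Kn^{-2}$. Thus the $j$-th replacement changes the expectation by
\[
\tfrac12\big|E\big[h(y_j,y_j)+h(y_j',y_j')-h(y_j,y_j')-h(y_j',y_j)\big]\big|\le Kn^{-2}\int|y|^2\nu(dy),
\]
and $|e_n-e_{2n}|\le Kn^{-1}\int|y|^2\nu(dy)$. By \eqref{eq:lip}, $e_n\to g(x,\nu)$. Summing over $n=N,2N,4N,\ldots$ gives
\[
|e_N-g(x,\nu)|\le KN^{-1}\int|y|^2\nu(dy),
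\]
uniformly in $x$.

Let $S_0:=\{i_1,\ldots,i_q\}$. Apply this bound conditionally on $\G_{S_0}$, with $x=\chi$ and $\nu=\mu_t$. To do so, replace the atoms of $\bar\mu^N_t$ labelled by $S_0$ with new samples from $\mu_t$, which costs $O(1/N)$ by \eqref{eq:lip}. We obtain $E[R|\G_{S_0}]=O(1/N)$.

Now reveal $(\xi^j,W^j)$ for $j\in S\setminus S_0$, one at a time. By \eqref{eq:lip}, the corresponding martingale increments of $R$ are bounded by $KN^{-1}(|\bX^j_t|+\int|y|\mu_t(dy))$. By the inequalities of Burkholder and Minkowski, their sum is $O(\sqrt{|S|}/N)$.
\end{proof}

For $g\in\mathcal{C}_1$, write $\Delta^i_tg:=g(X^i_t,\mu^N_t)-g(\bX^i_t,\mu_t)$, so that $D^i_t=I^i_t(\Delta^if)$.
\begin{lem}\label{lem:zero}
For every $g\in\mathcal{C}_1$ and every $p$, we have $[D^i_t]_{i,p}+[\Delta^i_tg]_{i,p}\le K$.
\end{lem}
\begin{proof}
By \eqref{eq:lip} and Lemma \ref{lem:iid}, $\|\Delta^i_tf\|_p\le K\max_j\|D^j_t\|_p+KN^{-1/2}$. Hence \eqref{eq:bdg} and Gronwall's inequality give $D^i_t=O(N^{-1/2})$.

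Next apply \eqref{eq:taylor} with $y^j=\bX^j_t$ and $h^j=D^j_t$. The remainder is $O(1/N)$. By Lemma \ref{lem:iid}, replacing $\bar\mu^N_t$ with $\mu_t$ in $\partial_xg$ and $\partial_\mu g$ costs another $O(1/N)$. Thus
\begin{align*}
\Delta^i_tg={}&\partial_xg(\bX^i_t,\mu_t)D^i_t+\frac1N\sum_{j=1}^N\partial_\mu g(\bX^i_t,\mu_t,\bX^j_t)D^j_t
\\
&+\big\{g(\bX^i_t,\bar\mu^N_t)-g(\bX^i_t,\mu_t)\big\}+O(1/N).
\end{align*}
Put $a(t):=\max_j[D^j_t]_{j,p}$. For $S\ni i$, the coefficient of $D^j_t$ in the sum is bounded and $\G_{S\cup\{j\}}$-measurable. Conditioning first on $\G_{S\cup\{j\}}$, we get
\[
\big\|E[\partial_\mu g(\bX^i_t,\mu_t,\bX^j_t)D^j_t\,|\,\G_S]\big\|_p\le Ka(t)\frac{\sqrt{|S|+1}}{N}\le Ka(t)\frac{\sqrt{2|S|}}N .
\]
The first term is bounded in the same way, and Lemma \ref{lem:iid} applies to the third. Therefore $[\Delta^i_tg]_{i,p}\le K(1+a(t))$. With $g=f$, inequality \eqref{eq:bdg} gives $a(t)^2\le K\int_0^t(1+a(s)^2)ds$, and so $a(t)\le K$.
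\end{proof}

\begin{lem}\label{lem:off}
For every tuple $\alpha$, both $\nabla_\alpha X^i_t$ and $\nabla_\alpha[f^i(X_t)]$ are $O(N^{-n_i(\alpha)})$.
\end{lem}
\begin{proof}
We use induction on the length $r$ of $\alpha$. The case $r=0$ follows from Lemma \ref{lem:zero}. For $r\ge1$, the chain rule reads
\begin{align}\label{eq:chain}
\nabla_\alpha[f^i(X_t)]=\sum_{\{\alpha_1,\ldots,\alpha_q\}}\ \sum_{\beta=(l_1,\ldots,l_q)}\partial_\beta f^i(X_t)\big[\nabla_{\alpha_1}X^{l_1}_t,\ldots,\nabla_{\alpha_q}X^{l_q}_t\big],
\end{align}
where the first sum is over partitions of the positions of $\alpha$ into non-empty subtuples. Let $e(\beta)$ be the number of distinct entries of $\beta$ that differ from $i$ and do not occur in $\alpha$. An entry $j\ne i$ of $\alpha_a$ either occurs in $\beta$ or is counted in $n_{l_a}(\alpha_a)$. Therefore
\[
n_i(\beta)+\sum_{a=1}^qn_{l_a}(\alpha_a)\ge n_i(\alpha)+e(\beta).
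\]
Moreover, at most $KN^e$ tuples $\beta$ have $e(\beta)=e$.

Put $c(t):=\max_lN^{n_l(\alpha)}\|\nabla_\alpha X^l_t\|_p$. Use \eqref{eq:der} in every term of \eqref{eq:chain}, the definition of $c(t)$ when $q=1$, and H\"older's inequality with the induction hypothesis when $q\ge2$. The count above gives
\[
\|\nabla_\alpha[f^i(X_t)]\|_p\le K(1+c(t))N^{-n_i(\alpha)} .
\]
Now differentiate \eqref{eq:particles} by \eqref{eq:rule}. The term $\nabla_\alpha\xi^i$ is bounded and vanishes unless $\alpha=(i)$. The terms with $\mathcal{T}^a_t$ are covered by the induction hypothesis, because $n_i(\alpha\setminus a)=n_i(\alpha)$ when $j_a=i$. Hence $c(t)^2\le K+K\int_0^tc(s)^2ds$, and Gronwall's inequality closes the induction.
\end{proof}

\begin{lem}\label{lem:diag}
For all $r\ge0$ and all $p$, we have $[\nabla_i^rD^i_t]_{i,p}+[\nabla_i^r\Delta^i_tf]_{i,p}\le K$.
\end{lem}
\begin{proof}
The case $r=0$ is Lemma \ref{lem:zero}. Let $r\ge1$, assume the claim for smaller orders, and take $\alpha=(i,\ldots,i)$ in \eqref{eq:chain}. Here $n_i(\beta)=e(\beta)$, and $n_{l_a}(\alpha_a)=1$ whenever $l_a\ne i$. By Lemma \ref{lem:off}, the terms with some $l_a\ne i$ therefore sum to $O(1/N)$. Using the second bound of \eqref{eq:der} in the other terms, we find
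\[
\nabla_i^r[f^i(X_t)]=\sum_{\{\alpha_1,\ldots,\alpha_q\}}\partial_x^qf(X^i_t,\mu^N_t)\big[\nabla_{\alpha_1}X^i_t,\ldots,\nabla_{\alpha_q}X^i_t\big]+O(1/N).
\]
The same formula holds for $\nabla_i^r[f(\bX^i_t,\mu_t)]$, with $(\bX^i_t,\mu_t)$ on the right and no error.

Write $Y\approx\bar Y$ if $\bar Y=O(1)$ is $\G_{\{i\}}$-measurable and $[Y-\bar Y]_{i,p}\le K_p$ for all $p$. By \eqref{eq:algebra}, this relation is preserved under products. Lemma \ref{lem:zero} gives $\partial_x^qf(X^i_t,\mu^N_t)\approx\partial_x^qf(\bX^i_t,\mu_t)$. The induction hypothesis gives $\nabla_i^aX^i_t\approx\nabla_i^a\bX^i_t$ for $a<r$. Subtracting the two formulas, we obtain
\begin{align}\label{eq:lin}
\nabla_i^r\Delta^i_tf=\partial_xf(X^i_t,\mu^N_t)\nabla_i^rD^i_t+R_t,\qquad[R_t]_{i,p}\le K_p\ \text{ for all }p .
\end{align}
By \eqref{eq:rule}, \eqref{eq:bdg} and the induction hypothesis, $\nabla_i^rD^i_t-I^i_t(\nabla_i^r\Delta^if)$ obeys the same bounds as $R_t$. Since $\partial_xf$ is bounded, Gronwall's inequality for $\|\cdot\|_p$ gives $\nabla_i^rD^i_t=O(N^{-1/2})$. Consequently the coefficient in \eqref{eq:lin} can be replaced with $\partial_xf(\bX^i_t,\mu_t)$ at a cost $O(1/N)$. The new coefficient is bounded and $\G_{\{i\}}$-measurable, so Gronwall's inequality for $[\,\cdot\,]_{i,p}$ proves the claim.
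\end{proof}

From now on, fix $t$ and $k$, and put
\[
\varepsilon:=k/N,\qquad\G:=\G_{\{1,\ldots,k\}},\qquad\nabla:=(\nabla_1,\ldots,\nabla_k).
\]
We write $Y=O_\DD(a)$ if $\nabla^rY=O(a)$ for every $r\ge0$. Leibniz's rule shows that a product or contraction of an $O_\DD(a)$ tensor with an $O_\DD(c)$ tensor is $O_\DD(ac)$. No dimension enters the constants, since all norms are Hilbert--Schmidt norms.

The operator $\nabla_i\bX^i_t:\HH\to\R^d$ has a $\G_{\{i\}}$-measurable right inverse $M^i=O_\DD(1)$. In setting (I), $M^i$ is the inverse Jacobian, which solves a linear equation with bounded coefficients and so has all moments. In setting (II), $M^i:=(\nabla_i\bX^i_t)^*(\gamma^i_t)^{-1}$, where $\gamma^i_t$ is the Malliavin matrix of $\bX^i_t$. Define a vector $u\in\HH^k$ and a Hilbert--Schmidt operator $A$ on $\HH^k$ by
\[
u:=(M^iD^i_t)_{i\le k},\qquad A:=(M^i\nabla_jD^i_t)_{i,j\le k}.
\]
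\begin{lem}\label{lem:u}
We have $u=O_\DD(\sqrt\varepsilon)$, $A=O_\DD(\sqrt\varepsilon)$ and $E[u|\G]=O_\DD(\varepsilon)$.
\end{lem}
\begin{proof}
The blocks of $\nabla^ru$ and $\nabla^rA$ are indexed by $i\le k$ and a tuple $\alpha$, of length $r$ and $r+1$ respectively, with entries at most $k$. Each block is a sum of boundedly many terms $(\nabla_i^aM^i)(\nabla_{\alpha'}D^i_t)$ with $n_i(\alpha')=n_i(\alpha)=:n$.

If $n\ge1$, then $\nabla_{\alpha'}D^i_t=\nabla_{\alpha'}X^i_t$, and the block is $O(N^{-n})$ by Lemma \ref{lem:off}. If $n=0$, then by Lemma \ref{lem:diag} and \eqref{eq:algebra} the block is $O(N^{-1/2})$ and its conditional mean given $\G$ is $O(\sqrt k/N)$. For each $i$, at most $Kk^n$ tuples have $n_i(\alpha)=n$. Minkowski's inequality in $L^{p/2}$ now gives
\begin{align*}
\|\nabla^ru\|_p^2+\|\nabla^rA\|_p^2&\le Kk\Big(\frac1N+\sum_{n=1}^{r+1}\frac{k^n}{N^{2n}}\Big)\le K\varepsilon,
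\\
\|\nabla^rE[u|\G]\|_p^2&\le Kk\Big(\frac k{N^2}+\sum_{n=1}^{r}\frac{k^n}{N^{2n}}\Big)\le K\varepsilon^2. \qedhere
\end{align*}
\end{proof}

\section{Rate of Convergence}\label{sec:rate}
We need two more lemmas before proving the propositions. Let $\delta$ be the adjoint of $\nabla$. For scalar $G\in\DD$ and $\HH^k$-valued $B\in\DD$, put $\nabla_BG:=\langle\nabla G,B\rangle$. Then $\delta(B)\in\DD$ and
\[
E\,\nabla_BG=E[G\,\delta(B)],\qquad\delta(GB)=G\,\delta(B)-\nabla_BG .
\]
In setting (I), $\delta(B)=\sum_{i\le k}\big(\langle\partial V(\xi^i),B^i\rangle-\dv_iB^i\big)$, where $\dv_i$ is the divergence in $\xi^i$. In setting (II), $\delta$ is the Skorokhod integral.
\begin{lem}\label{lem:div}
If $B=O_\DD(a)$ and $C=O_\DD(c)$ take values in $\HH^k$, then $\delta(B)=O(a)$ and $\nabla_B\delta(C)=O(ac)$.
\end{lem}
\begin{proof}
In setting (II), Meyer's inequalities \cite[Proposition 1.5.7]{nualart}, applied with the other inputs frozen, give $\delta(B)=O_\DD(a)$ and $\delta(C)=O_\DD(c)$. Their constants do not depend on $k$.

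In setting (I), direct differentiation gives
\begin{align}\label{eq:comm}
\nabla_B\delta(C)=\delta(\nabla_BC)+\tr(\nabla B\,\nabla C)+\sum_{i\le k}\partial^2V(\xi^i)[B^i,C^i].
\end{align}
The last two terms are bounded by $|\nabla B||\nabla C|+K|B||C|=O(ac)$, and $\nabla_BC=O_\DD(ac)$. So the second claim follows from the first. For even $p$, duality gives
\[
E\,\delta(B)^p=(p-1)E\big[\delta(B)^{p-2}\,\nabla_B\delta(B)\big].
\]
For $p=2$, this and \eqref{eq:comm} give $\|\delta(B)\|_2\le Ka$, because a divergence has mean zero. For $p=4,8,16,\ldots$, H\"older's inequality and \eqref{eq:comm} give
\[
\|\delta(B)\|_p^2\le(p-1)\|\nabla_B\delta(B)\|_{p/2}\le K\|\delta(\nabla_BB)\|_{p/2}+Ka^2 .
\]
Since $\nabla_BB=O_\DD(a^2)$, the first claim follows by induction along these exponents.
\end{proof}

By \cite[Theorem 4.6.5]{kunita}, we can write $X_t=\Phi(\xi^1,\ldots,\xi^N)$ and $\bX^i_t=\varphi^i(\xi^i)$. Here $\Phi$ and $\varphi^i$ are smooth diffeomorphisms of $(\R^d)^N$ and $\R^d$, with positive Jacobian determinants, which depend only on the Brownian motions. Under Assumption \ref{as:dens}, the density of $\bX^i_t$ given the Brownian motions is $e^{\ell^i}$, where
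\begin{align}\label{eq:ell}
\ell^i(\varphi^i(z))=-V(z)-\log\det\partial\varphi^i(z).
\end{align}
\begin{lem}\label{lem:ell}
Under Assumption \ref{as:dens}, there is a random variable $\Theta^i=O(1)$ such that $|\partial^2\ell^i(x)|\le\Theta^i(1+|x|^2)$ for all $x\in\R^d$.
\end{lem}
\begin{proof}
We drop the index $i$. The matrix $\partial\varphi(z)^{-1}$ and the derivatives $\partial^r\varphi(z)$, $r\ge1$, are $O(1)$ uniformly in $z$, because $f$ has bounded derivatives. Differentiating \eqref{eq:ell}, we see that $(\partial^2\ell)(\varphi(z))$ and its gradient in $z$ are $O(1+|z|)$.

Put $\omega(z):=(1+|\varphi(z)-\varphi(0)|^2)^{-1}$. As a process in time, $\varphi(z)-\varphi(0)$ starts at $z$, and its coefficients are bounded by $K|\varphi(z)-\varphi(0)|$. It\^o's formula for $\omega(z)^p$ and Gronwall's inequality give $\omega(z)=O((1+|z|)^{-2})$. Also, $|\partial\omega|\le\omega|\partial\varphi|$. Thus $G:=\omega\cdot(\partial^2\ell)\circ\varphi$ satisfies
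\[
E\int\big(|G|^p+|\partial G|^p\big)dz\le K\int(1+|z|)^{-p}dz\le K\qquad\text{for }p>d .
\]
By Morrey's inequality, $\sup_z|G(z)|=O(1)$. Since $\varphi$ is onto, we may take $\Theta:=2(1+|\varphi(0)|^2)\sup_z|G(z)|$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:local}}
Put $D:=(D^i_t)_{i\le k}$ and $F_\theta:=(\bX^i_t)_{i\le k}+\theta D$ for $\theta\in[0,1]$. Let $\pi_\theta$ be the law of $(W^0,F_\theta)$, so that $\pi_0=\QQ^k_t$ and $\pi_1=\PP^{k,N}_t$. By the definition of $u$ and $A$,
\begin{align}\label{eq:factor}
(\nabla F_0)u=D,\qquad\nabla F_\theta=(\nabla F_0)(I+\theta A).
\end{align}

We first localise to the event where $A$ is small. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
w:=\psi(16|A|^2),\qquad\hat A:=\psi(8|A|^2)A,\qquad B_\theta:=(I+\theta\hat A)^{-1}u=\sum_{n\ge0}(-\theta)^n\hat A^nu .
\]
We have $|\hat A|\le1/2$ and $0\le1-w\le16|A|^2$. Lemma \ref{lem:u} and the chain rule give $\hat A=O_\DD(\sqrt\varepsilon)$ and $1-w=O_\DD(\varepsilon)$. In each of the $(n+1)^r$ terms of $\nabla^r(\hat A^nu)$, at least $n-r$ factors $\hat A$ are not differentiated. Hence $\|\nabla^r(\hat A^nu)\|_p\le K(n+1)^r2^{-n}\varepsilon$ for $n\ge1$. So $\theta\mapsto B_\theta$ is smooth with values in $\DD$, and uniformly in $\theta$,
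\begin{align}\label{eq:B}
B_\theta=O_\DD(\sqrt\varepsilon),\qquad\partial_\theta B_\theta=O_\DD(\varepsilon).
\end{align}
On $\Omega_0:=\{|A|^2\le1/8\}$ we have $\hat A=A$, and therefore $(\nabla F_\theta)B_\theta=D$ by \eqref{eq:factor}. Both $w$ and $\nabla w$ vanish outside $\Omega_0$. Hence so does
\[
v_\theta:=\delta(wB_\theta)=w\,\delta(B_\theta)-\nabla_{B_\theta}w .
\]

Next we expand $\pi_\theta$ to first order. Let $g$ be the product of a bounded measurable function of $W^0$ and a function in $C_c^\infty(\R^{dk})$, and put $g_\theta:=g(W^0,F_\theta)$. On $\Omega_0$ we have $\partial_\theta g_\theta=\nabla_{B_\theta}g_\theta$. Integrating by parts, we find that $h(\theta):=E[wg_\theta]$ satisfies
\[
h'(\theta)=E[g_\theta v_\theta],\qquad h''(\theta)=E\big[g_\theta\{\delta(v_\theta B_\theta)+\partial_\theta v_\theta\}\big]=E[g_\theta\Xi_\theta],
\]
where, by \eqref{eq:B} and Lemma \ref{lem:div},
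\[
\Xi_\theta:=\delta(wB_\theta)\,\delta(B_\theta)-\nabla_{B_\theta}\delta(wB_\theta)+\delta(w\,\partial_\theta B_\theta)=O(\varepsilon).
\]
The linear term is handled by conditioning. Since $\nabla g_0$ is $\G$-measurable,
\[
h'(0)=E\langle\nabla g_0,wu\rangle=E[g_0\Xi],\qquad\Xi:=\delta\big(E[u|\G]-(1-w)u\big),
\]
and $\Xi=O(\varepsilon)$ by Lemmas \ref{lem:u} and \ref{lem:div}. Taylor's formula gives
\[
\int g\,d(\pi_\theta-\pi_0)=E[(1-w)(g_\theta-g_0)]+\theta E[g_0\Xi]+\int_0^\theta(\theta-s)E[g_s\Xi_s]\,ds .
\]
Both sides are integrals of $g$ against finite signed measures, so the identity extends to all bounded measurable $g$. By H\"older's inequality,
\begin{align}\label{eq:dual}
\Big|\int g\,d(\pi_\theta-\pi_0)\Big|\le K\varepsilon\Big(\|g\|_{L^{4/3}(\pi_0)}+\|g\|_{L^{4/3}(\pi_\theta)}+\int_0^1\|g\|_{L^{4/3}(\pi_s)}ds\Big).
\end{align}

Finally, put $\bar\pi:=\int_0^1\pi_s\,ds$ and $\lambda:=(\pi_0+\pi_1+\bar\pi)/3$. The densities of $\pi_0,\pi_1,\bar\pi$ with respect to $\lambda$ satisfy $\rho_0+\rho_1+\bar\rho=3$. By Jensen's inequality, the last integral in \eqref{eq:dual} is at most $\|g\|_{L^{4/3}(\bar\pi)}$. Use \eqref{eq:dual} once at $\theta=1$ and once integrated over $\theta$. This gives
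\[
\Big|\int g(\rho_1-\rho_0)\,d\lambda\Big|+\Big|\int g(\bar\rho-\rho_0)\,d\lambda\Big|\le K\varepsilon\|g\|_{L^{4/3}(\lambda)} .
\]
By duality, $\rho_1-\rho_0$ and $\bar\rho-\rho_0$ have norm at most $K\varepsilon$ in $L^4(\lambda)$. Their sum is $3(1-\rho_0)$, and the proposition follows. \qed

\subsection*{Proof of Proposition \ref{prop:global}}
We work in setting (I) and first take $k=N$. Let $\mathbf{W}:=(W^0,\ldots,W^N)$ and $\bar J^i:=\nabla_i\bX^i_t=(M^i)^{-1}$. Given $\mathbf{W}$, both $X_t$ and $(\bX^i_t)_{i\le N}$ have positive densities. So the law of $(\mathbf{W},X_t)$ has a density $\Lambda$ with respect to that of $(\mathbf{W},(\bX^i_t)_{i\le N})$. By a change of variables and \eqref{eq:ell}, the variable $L:=\log\Lambda(\mathbf{W},X_t)$ equals
\begin{align}\label{eq:L}
L=\sum_{i=1}^N\big\{\ell^i(\bX^i_t)-\ell^i(X^i_t)+\log\det\bar J^i\big\}-\log\det\nabla X_t .
\end{align}
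We show that $L=\delta(u)+O(1)$.

We begin by factorising the determinant. For a linear matrix equation $dJ=C_0J\,ds+\sum_lC_lJ\,d\beta^l$ with $J_0=I$, driven by independent scalar Brownian motions $\beta^l$, It\^o's formula gives
\[
\log\det J_t=\int_0^t\Big(\tr C_0-\frac12\sum_l\tr C_l^2\Big)ds+\sum_l\int_0^t\tr C_l\,d\beta^l .
\]
Apply this to $\nabla X$ and to the $d\times d$ matrices defined by $\hat J^i_s=I+I^i_s(\partial_if^i(X)\hat J^i)$. In the equation for $\nabla X$, the matrix attached to a component of $W^i$, $i\ge1$, has only its $i$-th block row non-zero. Its trace and the trace of its square therefore involve only the $i$-th diagonal block. Off-diagonal blocks enter only through the squares of the matrices attached to $W^0$. They contribute at most $mN^2$ terms, each bounded by $KN^{-2}$ according to \eqref{eq:der}. Hence
\[
\Big|\log\det\nabla X_t-\sum_{i=1}^N\log\det\hat J^i_t\Big|\le K .
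\]

Both $\hat J^i_t$ and its inverse are $O(1)$, since their equations have bounded coefficients. The process $\nabla_iX^i$ solves the equation of $\hat J^i$ with the additional integrand $\sum_{l\ne i}\partial_lf^i(X)\nabla_iX^l$. This is $O(1/N)$ by \eqref{eq:der} and Lemma \ref{lem:off}. By Gronwall's inequality, $\hat J^i_t=\nabla_iX^i_t+O(1/N)$. Together with Lemma \ref{lem:diag}, this gives
\[
M^i\hat J^i_t-I=M^i\nabla_iD^i_t+O(1/N)=O(N^{-1/2}).
\]
Every $d\times d$ matrix $U$ with positive determinant satisfies
\[
|\log\det U-\tr(U-I)|\le K|U-I|^2\big(1+|U|+|U^{-1}|\big).
\]
Indeed, this is Taylor's formula if $|U-I|\le1/2$, and otherwise it follows from $|\log\det U|\le d(|U|+|U^{-1}|)$. Therefore
\begin{align}\label{eq:det}
\log\det\nabla X_t-\sum_{i=1}^N\log\det\bar J^i=\sum_{i=1}^N\tr(M^i\nabla_iD^i_t)+O(1).
\end{align}

Differentiating $D^i_t=\bar J^iu^i$ in $\xi^i$ and using the symmetry of $\partial^2\varphi^i$, we get
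\begin{align}\label{eq:trace}
\tr(M^i\nabla_iD^i_t)=\dv_iu^i+\langle\nabla_i\log\det\bar J^i,u^i\rangle .
\end{align}
On the other hand, Lemmas \ref{lem:ell} and \ref{lem:zero} and the derivative of \eqref{eq:ell} give
\begin{align}\label{eq:score}
\ell^i(\bX^i_t)-\ell^i(X^i_t)&=-\langle\partial\ell^i(\bX^i_t),\bar J^iu^i\rangle+O(1/N) \notag
\\
&=\langle\partial V(\xi^i)+\nabla_i\log\det\bar J^i,u^i\rangle+O(1/N).
\end{align}
Substituting \eqref{eq:det}, \eqref{eq:trace} and \eqref{eq:score} into \eqref{eq:L} yields $L=\delta(u)+O(1)$. By Lemma \ref{lem:u} with $\varepsilon=1$ and Lemma \ref{lem:div}, we conclude that $EL^2\le K$.

For general $k$, the density $d\PP^{k,N}_t/d\QQ^k_t$ is a conditional expectation of $\Lambda$ under the law of $(\mathbf{W},(\bX^i_t)_{i\le N})$. The function $x(\log_+x)^2$ is convex on $[0,\infty)$. By Jensen's inequality, the integral in the proposition is at most $E(L_+)^2\le K$. \qed

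\subsection*{Proof of Proposition \ref{prop:mall}}
We give the usual argument for case (ii). Case (i) is obtained by deleting the first block of coordinates. Let $J_s$ be the Jacobian of $\bX_s$ in its initial value, with the flow of measures held fixed. Then $\gamma_t=J_tCJ_t^*$, where
\[
C:=\int_0^tJ_s^{-1}(\sigma\sigma^*)(\bX_s,\mu_s)(J_s^{-1})^*ds .
\]
The matrices $C$ and $J_t^{-1}$ have all moments. By \cite[Lemma 2.3.1]{nualart}, it suffices to show that $\sup_{|e|=1}P(e^*Ce\le\tau)$ decays faster than any power of $\tau$ as $\tau\to0$.

Write $e^*J_s^{-1}=(\zeta_s,\eta_s)\in\R^n\times\R^n$, so that $e^*Ce\ge c\int_0^t|\eta_s|^2ds$. The equation for $J^{-1}$ and the form of the coefficients give
\[
\zeta_s=\zeta_0+R^1_s,\qquad\eta_s=\eta_0-\int_0^s\zeta_r\,dr+R^2_s .
\]
Here $R=(R^1,R^2)$ is an It\^o process started at zero, whose coefficients are bounded by $K|\eta_s|$. Stop $R$ when $\int_0^s|\eta_r|^2dr$ reaches $2\tau/c$. The inequalities of Burkholder--Davis--Gundy and Markov then give, for every $p$,
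\[
P\Big(e^*Ce\le\tau,\ \sup_{s\le t}|R_s|>\tau^{1/4}\Big)\le K_p\tau^{p/4}.
\]
If instead $\sup_{s\le t}|R_s|\le\tau^{1/4}$, then $|\eta_s-(\eta_0-s\zeta_0)|\le K\tau^{1/4}$ on $[0,t]$. The integral $\int_0^t|\eta_0-s\zeta_0|^2ds$ has a positive minimum over unit vectors $e$. So $e^*Ce>\tau$ on this event for all sufficiently small $\tau$, uniformly in $e$. \qed

\end{document}
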